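\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\Nc}{N_{\rm c}}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\dG}{{\rm d}\Gamma}

\begin{document}

\title{Which traps saturate a Bose gas?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an ideal Bose gas the number of uncondensed atoms stops growing once a condensate appears. Harmonically trapped atomic gases violate this rule strongly, and measurements agree with Hartree--Fock theory only for small condensates \cite{Tammuz}. Here we derive the complete non-saturation curve from the many-body Hamiltonian, for a large trap of general shape and any ratio of chemical potential $\mu$ to temperature $T$. The result is a theorem in the dilute limit, and assumes neither mean-field theory nor the local density approximation. For a harmonic trap it fixes the limit of the coarse-grained non-saturation slope at $1.59$, which excludes the extrapolated experimental value $2.6\pm0.3$. For potentials $\propto r^s$ we find that the effect changes sign at $s=3\pi/\arctan(1/\sqrt2)\approx15.3$. Finally, we prove that there is a trap in which the gas stays saturated over the whole range $0\le\mu\le0.6\,\kB T$. Saturation therefore does not require the interaction energy to be negligible compared with $\kB T$.
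\end{abstract}

\maketitle

At a given temperature, the excited states of an ideal Bose gas hold at most $\Nc$ atoms. Tammuz \emph{et al.}\ \cite{Tammuz} tested this bound in a harmonic trap and found that the uncondensed number $N'$ keeps growing with the condensed number $N_0$. For small condensates their data follow the Hartree--Fock (HF) law
\begin{equation}
\frac{N'}{\Nc}\approx1+\frac{\zeta(2)}{\zeta(3)}\,x\approx1+1.37\,x ,
\label{HF}
\end{equation}
where $x\kB T$ is the Thomas--Fermi chemical potential of the condensate. For $0.1<x<0.3$ they instead found a slope of $2.6\pm0.3$ (their $dS/dX$). They recovered saturation by extrapolating to zero scattering length $a$.

The gas was later found to be nearly saturated in an optical box \cite{Schmidutz}. The large harmonic-trap slope remained unexplained \cite{SH,Smith}. The Popov approximation \cite{GPS} gives about $1.6$, and the role of effects beyond mean field was left open \cite{SH}.

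Existing rigorous results do not decide this. Those for trapped gases concern scalings in which the condensate is negligibly small compared with the thermal cloud \cite{DSY,DS}. Bogoliubov's description of the thermal state has been justified on a torus, in mean-field and Gross--Pitaevskii scalings \cite{DNN,BLN}. In the thermodynamic limit, the free energy is known for $\kB T\sim\mu$ \cite{HHNST,HHST,FJG}, but it does not determine $N'$. Recent preprints obtain the depletion at $T=0$, and a positive condensed fraction at sufficiently low $T$ \cite{OpenAI}.

Here we determine $N'$ for $\kB T\sim\mu$, with the thermodynamic limit taken before the dilute limit. To our knowledge this has not been done before, even for a uniform gas. We then find how saturation depends on geometry, a question raised in Ref.~\cite{Tammuz}.

We consider the grand-canonical Gibbs state of
\begin{equation}
H=\sum_i\Big[\frac{{\bf p}_i^2}{2m}+\kB T\,U\Big(\frac{{\bf r}_i}{L}\Big)\Big]+\sum_{i<j}v({\bf r}_i-{\bf r}_j)
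\end{equation}
at chemical potential $\mu=x\kB T$. The trap shape $U$ has minimum $0$. It is either continuous and growing at least as a power of $r$, or continuous on a closed ball or cube with hard walls. The pair potential is $v({\bf r})=(\hbar^2/2ma^2)\,v_1(r/a)$, where $v_1\ge0$ is any bounded, non-increasing function of finite range and unit scattering length. It need not be weak. We write $g=4\pi\hbar^2a/m$ and $\lambda=(2\pi\hbar^2/m\kB T)^{1/2}$.

We count as condensed those atoms that are coherent over a distance $\ell\gg\lambda$:
\begin{equation}
N_0=\iint\chi({\bf r}-{\bf r}')\,\langle\hat\psi^\dagger({\bf r})\hat\psi({\bf r}')\rangle\,d^3r\,d^3r' .
\label{def}
\end{equation}
Here $\chi$ is the uniform probability density on a ball of radius $\ell$. This is the weight of the central peak of the momentum distribution, seen with resolution $\hbar/\ell$. The remainder $N'=N-N_0$ includes both thermal and quantum depletion.

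\medskip
\noindent\textbf{Theorem.} \emph{Let $L/\lambda\to\infty$, then $a/\lambda\to0$, then $\ell/\lambda\to\infty$, at fixed $x$. The first limit may be an upper or a lower limit. Then}
\begin{align}
\frac{\lambda^3N'}{L^3}&\to\int h\big(x-U({\bf r})\big)\,d^3r ,\label{main}\\
\frac{gN_0}{\kB TL^3}&\to\int\big(x-U({\bf r})\big)_+\,d^3r ,\label{TF}
\end{align}
\emph{where $u_+=\max(u,0)$ and}
\begin{equation}
h(u)=\begin{cases}\Li_{3/2}(e^u),&u\le0,\\[2pt]
\sqrt{2\pi u}-4\pi\,\zeta\big(-\tfrac12,\tfrac{u}{2\pi}\big),&u>0.\end{cases}
\label{h}
\end{equation}
\emph{If no level set of $U$ has positive volume, the last two limits are uniform for bounded $x$.}
\medskip

Here $\Li$ is the polylogarithm and $\zeta(\cdot,\cdot)$ the Hurwitz zeta function. All proofs are in the Supplementary Information. The function $h$ is the Bogoliubov depletion in closed form, so the theorem shows that the semiclassical theory of Ref.~\cite{GPS} becomes exact in this limit. The result does not depend on $v_1$, in line with the agreement between $^{39}$K and $^{87}$Rb seen in Ref.~\cite{Tammuz}.

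Equation (\ref{TF}) identifies $x$ with the variable in Eq.~(\ref{HF}), and at $x=0$ Eq.~(\ref{main}) gives the ideal-gas $\Nc$. If $a\to0$ with $x\ge0$ and $N_0/\Nc$ bounded, Eq.~(\ref{TF}) forces $x\to0$. In a harmonic trap uniformity then gives $N'/\Nc\to1$, which is the saturation inferred in Ref.~\cite{Tammuz}. From now on we keep $x>0$ fixed, and $N'/\Nc$ denotes its limit.

The local uncondensed density is not saturated. It peaks at the condensate edge $u=0$, in an asymmetric cusp:
\begin{equation}
h(u)-\zeta(\tfrac32)\simeq\begin{cases}-2\sqrt{\pi|u|},&u\to0^-,\\ -\sqrt{2\pi u},&u\to0^+.\end{cases}
\label{cusp}
\end{equation}
Raising $\mu$ from zero thus adds uncondensed atoms outside the condensate and removes them inside. The trap shape decides which effect wins.

For $U$ homogeneous of degree $s$, put $\nu=3/s$. For $0<x<2\pi$ we obtain the convergent series
\begin{multline}
\zeta(\nu+\tfrac32)\frac{N'}{\Nc}=\re\Li_{\nu+3/2}(e^x)-\frac{\pi\,x^{\nu+1/2}}{\sqrt2\,\Gamma(\nu+\frac32)}\\
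-2\sum_{j=1,2,5,6,\dots}\frac{\zeta(\frac32-j)\,x^{\nu+j}}{\Gamma(\nu+j+1)} ,
\label{series}
\end{multline}
where $j\equiv1,2$ modulo $4$.

For a harmonic trap this reads
\begin{multline}
\zeta(3)\Big(\frac{N'}{\Nc}-1\Big)=\zeta(2)x+\frac{x^2}{2}\Big(\ln\frac1x+\frac32-\frac{\pi}{\sqrt2}\Big)\\
+0.879\,x^{5/2}-\frac{x^3}{12}+0.036\,x^{7/2}-\frac{x^4}{288}+O(x^6).
\end{multline}
The first term proves Eq.~(\ref{HF}). The series gives $N'/\Nc=1.146$ at $x=0.1$ and $1.463$ at $x=0.3$, so the coarse-grained slope is $1.59$. The local slope stays between $1.5$ and $1.7$ in this window, and so does the slope of any least-squares line. No equilibrium effect beyond mean field can therefore sustain the value $2.6$ as $a\to0$ in a large harmonic trap.

For general $s$ and $x\to0$, Eq.~(\ref{series}) has three regimes:
\begin{equation}
\frac{N'}{\Nc}-1\simeq\frac{1}{\zeta(\nu+\frac32)}\times
\begin{cases}
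\zeta(\nu+\frac12)\,x,&s<6,\\
x\ln(1/x),&s=6,\\
c_\nu\,x^{\nu+1/2},&s>6,
\end{cases}
\label{regimes}
\end{equation}
with $c_\nu=\pi(\tan\pi\nu-1/\sqrt2)/\Gamma(\nu+\frac32)$. This coefficient changes sign at
\begin{equation}
s_*=\frac{3\pi}{\arctan(1/\sqrt2)}\approx15.3 .
\end{equation}
In steeper traps $N'$ initially falls as the condensate grows. The factor $1/\sqrt2$ is the asymmetry of the cusp (\ref{cusp}); the symmetric HF cusp would give $s_*=12$. The corresponding $\nu_*\approx0.196$ is accessible, since the optical box of Ref.~\cite{Schmidutz} had $0.1\lesssim\nu\lesssim0.2$. Earlier studies of the dependence on $s$ concerned a different quantity, the shift of the critical point \cite{power}.

No power law is saturated over an interval of $x$, because even at $s_*$ the term $\zeta(\nu_*+\frac12)x$ survives. A more general shape can cancel all orders at once.

\medskip
\noindent\textbf{Corollary.} \emph{There is a continuous, radial, non-decreasing potential $U$ on a ball with hard walls for which}
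\begin{equation}
N'/\Nc=1\quad\text{\emph{for all}}\quad0\le x\le0.6 .
\label{sat}
\end{equation}

The same $U$ works for every $v_1$. Its height is measured in units of $\kB T$, so the trap is matched to one temperature. The range of $x$ has to be finite, because $h(u)$ grows as $u^{3/2}$ at large $u$.

These results have definite limits. We do not bound the corrections at the experimental $a/\lambda\approx0.01$, so we do not explain the measured slope. Its excess over $1.59$ must come from finite $a/\lambda$, finite size, or a difference between the measurement and the equilibrium harmonic-trap quantity (\ref{def}). At fixed $x>0$ our limit has $N_0\gg N'$, and it does not resolve the critical region. Since $\ell\to\infty$ comes last, we do not prove long-range order at fixed $a$. Hard cores and attractive tails are not covered.

In conclusion, we have obtained the exact non-saturation law of a trapped Bose gas in the dilute limit. The violation of Einstein's rule can have either sign, and a suitably shaped trap removes it even when the interaction and thermal energies are comparable.

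\vspace{3mm}
\noindent\textbf{Methods Summary}

The number $N'$ is the derivative of the grand potential with respect to a change of the single-particle dispersion. We bound the perturbed grand potential from below, to Lee--Huang--Yang accuracy and for both signs of the perturbation. The published upper bound \cite{HHST} is then needed only for the unperturbed gas.

The lower bound builds on the completion of squares of Fournais and Solovej \cite{FS}, the mirror images of Ref.~\cite{HHNST}, their combination in Ref.~\cite{FJG}, and the excitation-space localisation of Ref.~\cite{LNSS}. The free-energy theorems of Refs.~\cite{HHNST,FJG} do not cover the perturbed dispersion, so we give a full proof. Using cells of only logarithmic size keeps it short. The saturating trap is the optimal strategy of a zero-sum game.

\onecolumngrid
\newpage
\begin{center}\textbf{Supplementary Information}\end{center}

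\noindent\textbf{Notation and Published Inputs}

We set $\kB T=\hbar^2/2m=1$, so that $g=8\pi a$ and $\lambda=2\sqrt\pi$. Constants $C$ depend only on $v_1$, $U$, $\ell$ and a bound on $|x|$, and $o(1)$ refers to $a\to0$. We write $\int_k=\int d^3k/(2\pi)^3$ and $\re O=(O+O^\dagger)/2$. The second quantisation of a one-body operator $O$ is $\dG(O)$.

Let $\phi=1-\hat\chi$. Then $N'=\langle\dG(\phi(-i\nabla))\rangle$ and $0\le\phi(k)\le\min(2,\ell^2k^2)$. We perturb the dispersion to
\begin{equation}
\varepsilon_k=k^2+t\phi(k),\qquad|t|\,\phi(k)\le\tfrac18\min(k^2,1),
\label{eps}
\end{equation}
with $t$ small and independent of $a$. With $E_k=(\varepsilon_k^2+2u\varepsilon_k)^{1/2}$, define the continuous function
\begin{equation}
P_t(u)=\begin{cases}
-\int_k\ln(1-e^{u-\varepsilon_k}),&u\le0,\\[3pt]
-\int_k\Big[\frac12(E_k-\varepsilon_k-u)+\frac{u^2}{4k^2}+\ln(1-e^{-E_k})\Big],&u\ge0.
\end{cases}
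\end{equation}
Its derivative is $\partial_tP_t=-\int_k\phi\,n_k(u)$, where
\begin{equation}
n_k(u)=\frac1{e^{\varepsilon_k-u}-1}\quad(u\le0),\qquad
n_k(u)=\frac{\varepsilon_k+u}{2E_k}\coth\frac{E_k}2-\frac12\quad(u\ge0).
\label{nk}
\end{equation}
For $u\le x$ we have $n_k\le Ce^u/[k^2(1+k^2)]$, which justifies differentiation under the integrals here and below.

We use two published results on dilute gases.

(A) \emph{Upper bound on the free energy} (Ref.~\cite{HHST}, Theorem 1). Let $v\ge0$ be radial, square integrable and of finite range, and fix $C_0$. There is $\epsilon>0$ such that, for small $\rho a^3$ and temperatures $0\le\tau\le C_0\rho a$, the thermodynamic free energy density obeys
\begin{equation}
{\cal F}(\rho,\tau)\le4\pi a\rho^2\Big[1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}+O\big((\rho a^3)^{1/2+\epsilon}\big)\Big]+\tau\int_k\ln\Big(1-e^{-\sqrt{k^4+2g\rho k^2}/\tau}\Big).
\end{equation}
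At $\tau=1$ and $\rho=u/g$ the right side is $u^2/2g-P_0(u)+o(1)$. As is standard, ${\cal F}$ does not depend on boundary conditions \cite{Ruelle}.

(B) \emph{Localisation of energy} (Ref.~\cite{LSY}, Lemma 1). Consider $n$ bosons at density $\rho$ in a cube, with kinetic energy $K$ and interaction energy $W$. Let $Y=4\pi\rho a^3/3$ be small and $n\ge Y^{-1/17}$. Then
\begin{equation}
K+W\ge(1-CY^{1/17})\,(4\pi a\rho n+K_{\rm out}).
\end{equation}
The form $K_{\rm out}$ counts $|\nabla_i\psi|^2$ only where particle $i$ is at least $aY^{-5/17}$ from all the others. Ref.~\cite{LSY} states this for periodic functions. Its proof sets $K_{\rm out}$ aside and applies the Neumann estimate of Ref.~\cite{LY} to the rest, so it holds equally in a Neumann cube.

\vspace{3mm}
\noindent\textbf{The Perturbed Gas in One Cell}

Let $\Lambda$ be a cube of side $B=\ln^2(1/a)$. Its real Neumann modes are $e_p$, with $p\in(\pi/B)\mathbb N_0^3$ and $e_p^2\le8/B^3$. Where $p$ appears as a number it means $|p|$. On $\Lambda$ let $H_t=\dG(\varepsilon_p)+W$, so that $H_t\ge\frac78K+W$.

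\medskip
\noindent\textbf{Proposition.} \emph{Uniformly for $u\le x$, the grand partition function $\Xi_t(u)=\sum_ne^{un}\,\Tr_ne^{-H_t}$ satisfies}
\begin{equation}
B^{-3}\ln\Xi_t(u)\le\frac{u_+^2}{2g}+P_t(u)+o(1)\,e^u .
\label{prop}
\end{equation}

In Steps 1--5 we fix $n$ and put
\[
\rho=n/B^3,\qquad y=g\rho,\qquad\cE=B^3y^2/2g,\qquad M=a^{-9/10}.
\]
We assume $y\le y_1=12(x_++1)$, and all estimates are uniform in such $n$. The symbol $\eta$ denotes any quantity bounded by a positive power of $a$ times a power of $B$.

Dropping the occupation of $e_0$ identifies $n$-particle states with states in the Fock space of the modes $p\ne0$ that have $\cN=\sum_{p\ne0}b_p^\dagger b_p\le n$. Let $Q=1-|e_0\rangle\langle e_0|$ and $b_r=\sum_{p\ne0}e_p(r)b_p$. Then
\begin{equation}
W=\frac12\iint v(r-r')\,{\cal A}^\dagger{\cal A},\qquad{\cal A}=\alpha+\beta\,(b_r+b_{r'})+b_rb_{r'},
\label{A}
\end{equation}
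where $\alpha=B^{-3}\sqrt{(n-\cN)(n-\cN-1)}$ and $\beta=B^{-3/2}\sqrt{(n-\cN-1)_+}$. Both $\alpha$ and $\sqrt\rho\,\beta$ lie between $\rho-(\cN+1)/B^3$ and $\rho$.

\medskip
\noindent\emph{Step 1: a rough bound.} We show that
\begin{equation}
H_t\ge\cE+\cN/B^2-a^{-8/9}.
\label{rough}
\end{equation}
For $n\le a^{-1/2}$ the right side is negative. For larger $n$, (B) applies with $Y\le Ca^2$.

We need a variant of the generalised Poincar\'e inequality of Ref.~\cite{LSY}. Let $\kappa_p=\min(p^2,1)$, and define $Se_p=\kappa_p^{1/2}p^{-2}\nabla e_p$ and $Se_0=0$. Then $\|S\|\le1$ and $\kappa^{1/2}\varphi=S^\dagger\nabla\varphi$ for $\varphi\in H^1(\Lambda)$. On modes $p\le k$, the operator $S$ maps $L^2$ to $L^\infty$ with norm at most $C\sqrt k$. On modes $p>k$ its $L^2$ norm is at most $1/k$. For any set $\Omega\subset\Lambda$, choosing $k=|\Omega|^{-1/3}$ gives $\|1_\Omega S\|\le C|\Omega|^{1/3}$. Hence
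\[
\langle\varphi,\kappa\varphi\rangle\le2\int_{\Lambda\setminus\Omega}|\nabla\varphi|^2+C|\Omega|^{2/3}\int_\Lambda|\nabla\varphi|^2 .
\]
Apply this to each particle, with $\Omega$ the union of the balls of radius $aY^{-5/17}$ around the others. Since $|\Omega|\le B^3Y^{2/17}$, we get $\dG(\kappa)\le2K_{\rm out}+Ca^{2/17}H_0$. With (B) this gives
\[
(1+Ca^{2/17})H_0\ge\cE+\tfrac12\dG(\kappa).
\]
As $\cE\le CB^3/a$, it follows that $H_0\ge\cE+\frac14\dG(\kappa)-a^{-8/9}$. Now (\ref{eps}) and $\dG(\kappa)\ge\pi^2\cN/B^2$ give (\ref{rough}).

\medskip
\noindent\emph{Step 2: a square in the interaction.} In Steps 2--4 we consider only states with $\cN\le M$.

Let $f$ solve $2\Delta f=vf$ with $f\to1$ at infinity, so that $0\le f\le1$. Let $G_p$ be the Fourier transform of $vf$. The scattering equation gives
\begin{equation}
G_0=g,\qquad\frac12\int vf^2+\int_k\frac{G_k^2}{4k^2}=\frac g2 .
\label{scat}
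\end{equation}
The function $vf$ is radial, bounded by $Ca^{-2}$ and of range $Ca$. Therefore $G_p=g[1+O(a^2p^2)]$ and $|G_p|+a^{-1}|\nabla G_p|\le Ca/(1+ap)$.

Let $G(r,r')$ be the sum of $(vf)(r-\tilde r')$ over $\tilde r'=r'$ and all its mirror images in the faces of $\Lambda$. The method of images gives $G(r,r')=\sum_pG_p\,e_p(r)e_p(r')$. At most eight terms of the image sum are nonzero, and no image is closer to $r$ than $r'$ is. Since $v$ is non-increasing, $0\le G\le8v$. So $w(r)=\int_\Lambda(G^2/v)\,dr'$ is at most $Ca$. It equals $\int vf^2$ outside a boundary layer of volume $CaB^2$.

Introduce
\[
\Psi(r)=\rho+2\sqrt\rho\sum_{0<q\le B}e_q(r)b_q\equiv\sum_{q\le B}e_q(r)\Psi_q,\qquad
J_p=\int e_p(r)\,b_r^\dagger\Psi(r)\,dr,\qquad
\cN_<=\sum_{0<q\le B}b_q^\dagger b_q .
\]
Let ${\cal R}={\cal A}-(G/v)\Psi(r')$. Expanding $\iint v\,{\cal R}^\dagger{\cal R}\ge0$ gives
\[
W\ge\re\iint G\,{\cal A}^\dagger\Psi(r')-\frac12\int w\,\Psi^\dagger\Psi .
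\]
In the first integral, the three terms of ${\cal A}$ contribute
\[
g\rho B^3\alpha\ge2\cE-y(\cN+1),\qquad
2\sqrt\rho\sum_{0<q\le B}(g+G_q)\,b_q^\dagger\beta b_q\ge(4y-\eta)\cN_<,\qquad
\sum_{p\ne0}G_p\,\re b_p^\dagger J_p .
\]
For the second integral write $\Psi^\dagger\Psi=\rho^2+D(r)$. Then
\begin{equation}
\int D=4\rho\,\cN_<,\qquad\pm D(r)\le Ca^{-3/2}B^3(\cN+1).
\label{D}
\end{equation}
The boundary layer therefore costs at most $CB^2+\eta(\cN+1)$. With $I=\int\Psi^\dagger\Psi=\rho^2B^3+4\rho\cN_<$, we obtain
\begin{equation}
W\ge2\cE-y\cN+4y\cN_<+\sum_{p\ne0}G_p\,\re b_p^\dagger J_p-\frac I2\int vf^2-\eta\cN-CB^2 .
\label{W}
\end{equation}

\medskip
\noindent\emph{Step 3: a square in the kinetic energy.} We have $J_p=\rho b_p^\dagger+2\sqrt\rho\,\dG(Qe_pQ_<)$, where $Q_<$ projects on the modes $0<q\le B$. For each $p$, the cubic part of $G_p\re b_p^\dagger J_p$ is bounded by $Cg\sqrt{\rho M}\,\cN\le Ca^{1/20}\cN$. There are at most $CB^{18}$ modes with $p\le B^5$, so
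\begin{equation}
\sum_{0<p\le B^5}G_p\,\re b_p^\dagger J_p\ge\frac y2\sum_{0<p\le B^5}\big(b_p^2+b_p^{\dagger2}\big)-\eta(\cN+1).
\label{low}
\end{equation}
For $p>B^5$ we keep an energy $\sqrt p$ per excitation and complete the square with the rest:
\begin{equation}
(\varepsilon_p-\sqrt p)\,b_p^\dagger b_p+G_p\,\re b_p^\dagger J_p\ge-\sigma_pJ_p^\dagger J_p,\qquad
\sigma_p=\frac{G_p^2}{4(\varepsilon_p-\sqrt p)} .
\label{high}
\end{equation}
Set $\sigma_p=0$ for $p\le B^5$, and let $\sigma=\sum_p\sigma_p|e_p\rangle\langle e_p|$, so that $\|\sigma\|\le Cg^2B^{-10}$. Normal ordering, with $Q\le1$ in the commutator term, gives
\begin{equation}
\sum_p\sigma_pJ_p^\dagger J_p\le\sum_p\sigma_p\int e_p^2\,\Psi^\dagger\Psi+\sum_{q,q'\le B}\Psi_q^\dagger\,\dG(Qe_{q'}\sigma e_qQ)\,\Psi_{q'} .
\end{equation}
There are at most $CB^6$ modes $q\le B$, and $\sum_q\Psi_q^\dagger\cN\Psi_q\le5\rho^2B^3\cN$. By the Cauchy--Schwarz inequality, the last sum is at most
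\[
CB^6\cdot B^{-3}\|\sigma\|\cdot\rho^2B^3\cN\le CB^{-4}\cN .
\]
In the first sum, $\int e_p^2\Psi^\dagger\Psi=\rho^2+\int e_p^2D$. The wave vectors in $D$ have components at most $2B$. So if all three components of $p$ exceed $B$, then $\int e_p^2D=B^{-3}\int D$ exactly. The remaining $p$ have total weight $\sum\sigma_p\le Ca^2B^4\ln(1/a)$. By (\ref{D}), the same replacement for them costs $\eta(\cN+1)$. Thus
\begin{equation}
\sum_p\sigma_pJ_p^\dagger J_p\le\frac I{B^3}\sum_p\sigma_p+CB^{-4}\cN+\eta .
\label{JJ}
\end{equation}

\medskip
\noindent\emph{Step 4: the scattering length.} Replacing $\sigma_p$ by $G_p^2/4p^2$ for $p>B^5$ changes $B^{-3}\sum\sigma_p$ by $O(g^2B^{-5/2})$. The gradient of $G_p^2/4p^2$ is bounded by $Cg^2p^{-3}(1+ap)^{-1}$. Its Riemann sum over all $p\ne0$ therefore differs from its integral by $O(g^2B^{-1}\ln(B/a))=o(g^2)$. By (\ref{scat}), the total coefficient of $-I$ is
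\[
\frac12\int vf^2+\frac1{B^3}\sum_p\sigma_p=\frac g2-\frac1{B^3}\sum_{0<p\le B^5}\frac{g^2}{4p^2}+o(g^2).
\]
Note that $gI/2=\cE+2y\cN_<$. We combine (\ref{W})--(\ref{JJ}) and bound all errors proportional to $\cN$ by $B^{-3}\cN$. On states with $\cN\le M$ this gives
\begin{equation}
H_t\ge A_1\equiv\cE-o(B^3)+\sum_{0<p\le B^5}\Big[(\varepsilon_p-B^{-3}\pm y)\,b_p^\dagger b_p+\frac y2\big(b_p^2+b_p^{\dagger2}\big)+\frac{y^2}{4p^2}\Big]+\frac12\sum_{p>B^5}\sqrt p\;b_p^\dagger b_p .
\end{equation}
The upper sign holds for $p\le B$ and the lower sign for $p>B$.

Each bracket is diagonalised by a one-mode Bogoliubov transformation, since $\varepsilon_p-B^{-3}\ge p^2/2$. The free energy of every mode is bounded in modulus by $C/[p^2(1+p^2)]$. It converges to the integrand of $-P_t(y)$, uniformly in $y$ and on compact sets of $p\ne0$. Hence
\begin{equation}
\ln\Tr\,e^{-A_1}=-\cE+B^3[P_t(y)+o(1)].
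\label{trA}
\end{equation}

\medskip
\noindent\emph{Step 5: removing the restriction on $\cN$.} Apply (\ref{rough}) to $(1-a^{1/9})H_t$, and $H_t\ge K/2$ to the remaining $a^{1/9}H_t$. On states with $\cN\ge M/2$ this gives
\[
H_t\ge A_2\equiv\cE+\frac M{4B^2}+\frac{a^{1/9}}2K,\qquad
\ln\Tr\,e^{-A_2}\le-\cE-\frac M{4B^2}+CB^3a^{-1/6}.
\]
This trace is negligible compared with (\ref{trA}).

Choose smooth functions $\theta_1,\theta_2$ of $\cN/M$ with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=1$ for $\cN\le M/2$ and $\theta_1=0$ for $\cN\ge M$. Only $W\ge0$ changes $\cN$, and it does so by at most $2$. The Cauchy--Schwarz inequality then gives
\[
\sum_i\theta_iH_t\theta_i-H_t=-\frac12\sum_i[\theta_i,[\theta_i,W]]\le CM^{-2}W_{\rm d},
\]
where $W_{\rm d}$ is the part of $W$ that conserves $\cN$. It is the sum of the separate contributions of the three terms of ${\cal A}$ to (\ref{A}). The first two are at most $CB^3/a$. Writing the third term as ${\cal A}$ minus the other two gives $W_{\rm d}\le C(H_t+B^3/a)$. Therefore
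\[
(1+CM^{-2})H_t\ge\theta_1A_1\theta_1+\theta_2A_2\theta_2-o(1).
\]
The map $\psi\mapsto(\theta_1\psi,\theta_2\psi)$ is an isometry, so the min--max principle compares $H_t$ with $A_1\oplus A_2$. The factor $1+CM^{-2}$ does not affect the trace estimates, because $\cE/M^2\to0$. We conclude that
\begin{equation}
B^{-3}\ln\Tr_ne^{-H_t}\le-\frac{y^2}{2g}+P_t(y)+o(1).
\label{can}
\end{equation}

\medskip
\noindent\emph{Step 6: the sum over $n$.} Let $0\le u\le x_+$ and $n_1=\lfloor y_1B^3/g\rfloor$. By (\ref{can}), each term of $\Xi_t$ with $n\le n_1$ has logarithm at most
\[
B^3\Big[\frac{u^2-(y-u)^2}{2g}+P_t(y)+o(1)\Big]\le B^3\Big[\frac{u^2}{2g}+P_t(u)+o(1)\Big].
\]
Here we used $g\to0$ and the uniform continuity of $P_t$ on $[0,y_1]$. The number of terms is harmless, since $\ln(n_1+1)=o(B^3)$.

For $n>n_1$, divide the particles into groups of $n_1$ and drop all other interactions. There are at least $n/2n_1$ full groups. By (\ref{rough}) each has energy at least $y_1n_1/3$, so $H_0\ge y_1n/6$. Since $H_t\ge\frac12H_0+\frac38K$, we get $H_t-un\ge n+\frac38K$. These terms sum to at most $e^{CB^3-n_1}$, which is negligible.

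For $u\le-1/B$, drop $W$. The ideal-gas Riemann sum gives (\ref{prop}), with the zero mode contributing at most $Ce^uB^{-3}\ln B$. For $-1/B<u<0$, use $\Xi_t(u)\le\Xi_t(0)$ and the continuity of $P_t$. This proves the Proposition.

\vspace{3mm}
\noindent\textbf{Proof of the Theorem}

Tile space with cubes of side $B$. Let $\Phi$ be the one-body operator that multiplies the Neumann mode $e_p$ of each cube by $\phi(p)$. Put
\[
Z_t=\Tr\,e^{-H+x\hat N-t\,\dG(\Phi)},\qquad u({\bf r})=x-U({\bf r}).
\]

To bound $Z_t$ from above, impose Neumann conditions on all faces, drop the interactions between cubes, and replace the trap by its minimum in each cube. The Proposition gives a Riemann sum, and so
\begin{equation}
\limsup_{L\to\infty}L^{-3}\ln Z_t\le\int\Big[\frac{u_+^2}{2g}+P_t(u)\Big]d^3r+o(1).
\label{up}
\end{equation}
The bound and its convergence are uniform in the position of the tiling.

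To bound $Z_0$ from below, use Dirichlet cubes separated by the range of $v$, and replace the trap by its maximum in each. Let $L\to\infty$ and then let the cubes grow. By Fatou's lemma, $\liminf_LL^{-3}\ln Z_0\ge\int\Pi(u)\,d^3r$, where $\Pi(u)=\sup_\rho[u\rho-{\cal F}(\rho,1)]\ge0$ is the bulk pressure. We have three bounds on it:
\begin{itemize}
\item On compact subsets of $u>0$, (A) with $\rho=u/g$ gives $\Pi\ge u^2/2g+P_0(u)-o(1)$.
\item For $0<u\le x$, (A) at $\tau=0$ and ${\cal F}(\rho,1)\le{\cal F}(\rho,0)$ give $\Pi\ge u^2/2g-C$.
\item For $u\le0$, the ideal gas as a trial state gives $\Pi\ge P_0(u)-C\int v=P_0(u)-O(a)$.
\end{itemize}
Fatou's lemma for $\Pi-u_+^2/2g$, now as $a\to0$, yields
\begin{equation}
\liminf_{L\to\infty}L^{-3}\ln Z_0\ge\int\Big[\frac{u_+^2}{2g}+P_0(u)\Big]d^3r-o(1).
\label{down}
\end{equation}

In the unperturbed state, the Gibbs variational principle gives $-t\langle\dG(\Phi)\rangle\le\ln Z_t-\ln Z_0$. The divergent terms of (\ref{up}) and (\ref{down}) cancel in this difference.

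We next average over the position of the tiling. The quadratic form of $\phi(-i\nabla)$ is $\frac12\iint\chi(r-r')|\varphi(r)-\varphi(r')|^2$. That of $\Phi$ is the same, with $\chi$ replaced by its mirror sum for points in one cube and by $0$ otherwise. This weight lies between $0$ and $8\chi$. It equals $\chi$ unless $r$ is within $\ell$ of a face, which happens for a fraction at most $6\ell/B$ of the tilings. The average of $\langle\dG(\Phi)\rangle$ is therefore $[1+O(\ell/B)]N'$, and
\[
\limsup_{a\to0}\limsup_{L\to\infty}\Big(-\frac{tN'}{L^3}\Big)\le\int[P_t(u)-P_0(u)]\,d^3r .
\]
Dividing by $|t|$ and letting $t\to0$ from each side gives, for every $\ell$,
\begin{equation}
\frac{N'}{L^3}\to\int d^3r\int_k\phi(k)\,n_k\big(x-U({\bf r})\big),
\end{equation}
with $\varepsilon_k=k^2$ in (\ref{nk}). As $\ell\to\infty$, $\phi\to1$ boundedly. This proves (\ref{main}) with $h=\lambda^3\int_kn_k$, which we evaluate below.

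By (\ref{up}) and (\ref{down}), $gL^{-3}\ln Z_0\to\frac12\int u_+^2$. The left side is convex in $x$ and the limit is differentiable, so $gN/L^3\to\int u_+$. Since $gN'/L^3\to0$, Eq.~(\ref{TF}) follows.

Finally, let $x$ depend on $a$ and tend to some $x_*$. The bound (\ref{up}) is uniform in $x$. The proof of (\ref{down}) is unchanged if $U\ne x_*$ almost everywhere. This gives the stated uniformity.

\vspace{3mm}
\noindent\textbf{The Local Density and Power-Law Traps}

For $u\le0$, Eq.~(\ref{h}) is the ideal-gas formula. For $u>0$ put $z=k^2$ and $\omega_j=2\pi|j|$. The partial fractions of $\coth$ give
\[
h=\frac2{\sqrt\pi}\int_0^\infty\sqrt z\,n_k\,dz,\qquad
n_k+\frac12=\sum_{j\in\mathbb Z}\frac{z+u}{z^2+2uz+\omega_j^2}.
\]
Each term equals $\frac12[(z+z_+)^{-1}+(z+z_-)^{-1}]$, with $z_++z_-=2u$ and $z_+z_-=\omega_j^2$. Hence
\[
\frac2{\sqrt\pi}\int_0^\infty\sqrt z\Big[\frac{z+u}{z^2+2uz+\omega_j^2}-\frac1z\Big]dz=-\sqrt\pi\,(\sqrt{z_+}+\sqrt{z_-})=-\sqrt{2\pi(u+\omega_j)} .
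\]
After two derivatives in $u$, the terms are bounded by $4z/(z^2+2uz+\omega_j^2)^2$. The sum and the integral can then be exchanged, and
\begin{equation}
h''(u)=\frac{\sqrt{2\pi}}4\sum_{j\in\mathbb Z}(u+2\pi|j|)^{-3/2}>0 .
\label{convex}
\end{equation}
The Hurwitz expression in (\ref{h}) has the same second derivative, so the two differ by an affine function.

Both have the form ${\rm const}\times u^{3/2}+o(1)$ as $u\to\infty$. For the Hurwitz expression this follows from $\zeta(-\frac12,q)=-\frac23q^{3/2}+\frac12q^{1/2}+O(q^{-1/2})$. For $h$, the zero-temperature part scales exactly as $u^{3/2}$, while the thermal part of $n_k$ is bounded by $1/(e^z-1)$ and tends to zero pointwise. The affine function therefore vanishes, which proves (\ref{h}).

For power laws we use Robinson's expansion \cite{Robinson},
\begin{equation}
\Li_\gamma(e^u)=\Gamma(1-\gamma)(-u)^{\gamma-1}+\sum_{j\ge0}\zeta(\gamma-j)\frac{u^j}{j!},\qquad|u|<2\pi,
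\label{rob}
\end{equation}
with integer $\gamma$ obtained as a limit. For $0<u<2\pi$, Taylor expansion of (\ref{h}) gives
\[
h(u)=-\sqrt{2\pi u}-4\pi\sum_{j\ge0}\binom{1/2}{j}\zeta(j-\tfrac12)\Big(\frac u{2\pi}\Big)^j .
\]
By the functional equation of $\zeta$, the coefficient of $u^j$ is $\pm\zeta(\frac32-j)/j!$, with the minus sign for $j\equiv1,2\pmod4$. This gives (\ref{cusp}), and also
\begin{equation}
h(u)-\re\Li_{3/2}(e^u)=-\sqrt{2\pi u}-2\sum_{j=1,2,5,6,\dots}\zeta(\tfrac32-j)\frac{u^j}{j!},\qquad0<u<2\pi .
\label{diff}
\end{equation}

If $U$ is homogeneous of degree $3/\nu$, the volume of $\{U<z\}$ is proportional to $z^\nu$. Equation (\ref{main}) becomes
\[
\zeta(\nu+\tfrac32)\frac{N'}{\Nc}=\frac1{\Gamma(\nu)}\int_0^\infty z^{\nu-1}h(x-z)\,dz .
\]
This transform sends $u_+^\gamma$ to $\Gamma(\gamma+1)x^{\nu+\gamma}/\Gamma(\nu+\gamma+1)$. It sends $\Li_{3/2}(e^u)$ to $\Li_{\nu+3/2}(e^x)$, termwise for $\re x<0$ and then by continuation through $0<{\rm Im}\,x<2\pi$. Applying it to (\ref{diff}) proves (\ref{series}).

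By (\ref{rob}) and the reflection formula for $\Gamma$, the non-analytic part of $\re\Li_{\nu+3/2}(e^x)$ is $\pi\tan(\pi\nu)\,x^{\nu+1/2}/\Gamma(\nu+\frac32)$. At $\nu=\frac12$ one has instead $\re\Li_2(e^x)=\zeta(2)+x(1-\ln x)+O(x^2)$. This gives (\ref{regimes}).

\vspace{3mm}
\noindent\textbf{Construction of a Saturating Trap}

The function $h$ is strictly increasing and strictly convex for $u\le0$. By (\ref{convex}) it is also strictly convex for $u\ge0$. Since $-\zeta(\frac12,1+q)$ is concave in $q$,
\[
h'(u)=-\sqrt{\frac\pi{2u}}-\zeta\Big(\frac12,1+\frac u{2\pi}\Big)\le-\sqrt{\frac\pi{2u}}-\zeta(\tfrac12)+\frac{\zeta(\frac32)\,u}{4\pi}.
\]
At $u=0.6$ the right side is $-1.618+1.460+0.125<0$. So $h$ is strictly decreasing on ${\cal I}=[0,0.6]$.

Consider the zero-sum game on ${\cal I}\times{\cal I}$ with continuous payoff $h(x-z)$. The argument that follows is the classical one for ``butterfly-shaped'' kernels \cite{Karlin}. The minimax theorem provides probability measures $m_1,m_2$ on ${\cal I}$ and a number $h_*$ such that
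\[
F_1(x)\equiv\int h(x-z)\,dm_1(z)\;\le\;h_*\;\le\;\int h(x-z)\,dm_2(x)\equiv F_2(z)
\]
for all $x,z\in{\cal I}$. Since $\int F_1\,dm_2=\int F_2\,dm_1$, we have $F_1=h_*$ on the support of $m_2$ and $F_2=h_*$ on the support of $m_1$.

In any interior gap of the support of $m_1$, the function $F_1$ is strictly convex. In a gap at either end of ${\cal I}$, it increases strictly towards that support. So $F_1<h_*$ off the support of $m_1$. The support of $m_2$ therefore lies in that of $m_1$, and $F_2=h_*$ on it.

The same convexity and monotonicity now give $F_2<h_*$ off the support of $m_2$. But $F_2\ge h_*$ everywhere. Hence both supports equal ${\cal I}$, and $F_1$ is constant on ${\cal I}$.

On the unit ball define
\[
U(r)=\min\{z\in{\cal I}:\ m_1([0,z])\ge r^3\},
\]
with a hard wall at $r=1$. This function is non-decreasing and vanishes at the origin. It is continuous because $m_1$ has full support, so the Theorem applies. The distribution of its values over the ball is $m_1$, and therefore
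\[
\int h(x-U)\,d^3r=\frac{4\pi}3F_1(x)=\frac{4\pi}3h_*,\qquad0\le x\le0.6 .
\]
This proves Eq.~(\ref{sat}).

\end{document}
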